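\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\diam}{\operatorname{diam}}

\title{Tight Bounds for Local Glivenko-Cantelli from Second Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the expected infinite-norm error of the empirical mean for distributions on $\{0,1\}^d$, $d\le\infty$, with arbitrarily dependent coordinates. We assume second-order information only: a bound $\xi(s,t)$ on the probability that coordinates $s$ and $t$ disagree. For every $\xi$ and every sample size $n$, we determine the worst-case error up to universal constants. It is given by a chaining functional in which a set of coordinates is measured by its travelling-salesman length rather than by its cardinality. This answers the question of Blanchard and Vor\'a\v{c}ek (ALT 2024) on exact non-asymptotic bounds under dependence, for second moments known up to any fixed relative precision. We deduce a necessary and sufficient condition for $\xi$ to guarantee convergence, and a dichotomy: the worst-case error is either of order $n^{-1/2}$ or does not tend to zero. We also find the minimax rate over all estimators, which is a truncated Gaussian chaining functional.
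\end{abstract}

\section{Introduction}

We consider the problem of estimating simultaneously the means of a finite or infinite family of Bernoulli variables. Let $X$ have distribution $\mu$ on $\{0,1\}^d$, $d\le\infty$, and mean $p$. Let $\hat p_n$ be the average of $n$ i.i.d.\ copies of $X$. The local Glivenko-Cantelli problem asks for dimension-free estimates of
\[
\Delta_n(\mu):=\E\|\hat p_n-p\|_\infty=\E\sup_t|\hat p_n(t)-p(t)|.
\]
The uniform law of large numbers for any countable class of events has this form.

The case of independent coordinates is understood. Suppose that $\frac12\ge p(1)\ge p(2)\ge\cdots$. \citet{CK} proved that $\Delta_n(\mu)\to0$ exactly when $T(p)=\sup_j\ln(j+1)/\ln(1/p(j))$ is finite. They also proved that, with $S(p)=\sup_jp(j)\ln(j+1)$,
\begin{equation}\label{eq:CK}
\Delta_n(\mu)\lesssim\sqrt{\frac{S(p)}n}+\frac{T(p)\ln n}{n}.
\end{equation}
\citet{BV} found the exact order. Outside a regime in which $\Delta_n(\mu)\lesssim1/n$, it is $1\wedge\sup_j\phi_{j,p(j)}(n)$, where
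\begin{equation}\label{eq:phi}
\phi_{J,q}(n):=\sqrt{\frac{q\ln(J+1)}n}+\frac{\ln(J+1)}{n\ln\left(2+\frac{\ln(J+1)}{nq}\right)},\qquad \phi_{J,0}(n):=0.
\end{equation}
Their upper bound holds under any dependence, so it is the best bound in terms of the means. For correlated coordinates it is often vacuous. For instance, it does not give the classical Glivenko-Cantelli theorem. They therefore asked for exact non-asymptotic bounds that use the covariance matrix.

\citet{BCK} studied this question through the metric
\[
\xi_\mu(s,t):=\P(X(s)\neq X(t))=p(s)+p(t)-2\E[X(s)X(t)].
\]
They showed that covariances do not determine whether $\Delta_n(\mu)\to0$. What remains is to determine what covariances \emph{guarantee}. In terms of the covering numbers $\mathcal N(\eps)$ of $\xi_\mu$, they proved that finiteness is necessary for convergence, and that $\int_0^1\mathcal N(\eps)\,d\eps<\infty$ gives the rate $\sqrt{\ln n/n}$. They also proved that no weaker condition on covering numbers is sufficient. The general theory does not close this gap. Talagrand's decomposition theorem \citep[Theorem 6.8.3]{T21} and the theorem of \citet{PP} describe the supremum of an empirical process, but in terms of the full joint distribution. Bracketing bounds \citep{Oss} also require more than pairwise information.

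In this work we determine the best bound on $\Delta_n$ that follows from $\xi_\mu\le\xi$, for every metric $\xi$ and every $n$. We then do the same for the best estimator, a question raised for product measures by \citet{CKW} and for general families by \citet{DDH}.

\paragraph{Notation.} We add a coordinate $0$ with $X(0)=0$, so the index set is $I=\{0,\dots,d\}$ or $I=\{0\}\cup\N$. Then $\xi_\mu(0,t)=p(t)$, and $\xi_\mu$ carries exactly the same information as the means and covariances. Throughout, $\xi$ is a metric on $I$ with diameter $\rho\in(0,1]$; coordinates at distance zero are identified. We write $B(x,r)$ for closed balls and $\xi(t,A)$ for the distance to a set. A set is $\eps$-separated if its distinct points are at distance greater than $\eps$. We identify elements of $\{0,1\}^I$ with subsets of $I$. The symbols $\lesssim,\gtrsim,\asymp$ hide universal constants, and $c,C$ denote such constants.

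\paragraph{Outline of the paper.} The main results are stated in Section~\ref{sec:main}. Section~\ref{sec:char} gives the steps of the characterization and compares it with earlier bounds. Section~\ref{sec:minimax} treats arbitrary estimators, Section~\ref{sec:conv} treats convergence, and Section~\ref{sec:concl} concludes. The full proofs for Section~\ref{sec:char} are in the appendix.

\section{Main results and discussion}\label{sec:main}

Let $\Q(\xi)$ be the set of distributions on $\{0,1\}^I$ with $X(0)=0$ and $\xi_\mu\le\xi$. Our main object is
\[
\Delta_n^*(\xi):=\sup_{\mu\in\Q(\xi)}\Delta_n(\mu).
\]

\subsection{Non-asymptotic bounds for the empirical mean}

We begin informally. Two facts follow from $\xi_\mu\le\xi$. First, the largest of $J$ increments between coordinates at distance $q$ contributes an error of about $\phi_{J,q}(n)$. Second, define the \emph{length} of a finite set $A\subset I$ by
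\[
\ell(A):=\min\Big\{\sum_{i}\xi(t_i,t_{i+1}):\ t_1,t_2,\dots\text{ is an ordering of }A\Big\}.
\]
For infinite $A$, take the supremum over finite subsets. By the union bound,
\begin{equation}\label{eq:union}
\P(X\text{ is not constant on }A)\le\ell(A),
\end{equation}
however many points $A$ contains. Our main result says that chaining these two facts is always optimal.

A sequence of finite sets $\{0\}=A_0\subset A_1\subset\cdots\subset I$ is \emph{admissible} if
\[
\ell(A_J)\le J\rho\qquad\text{for all }J.
\]
A \emph{route} to $t$ is a sequence of integers $0=J_0<J_1<\dots<J_m$, called stops, with $t\in A_{J_m}$. Its \emph{gaps} are $q_i:=\xi(t,A_{J_{i-1}})$ for $1\le i\le m$. We set
\begin{equation}\label{eq:Phi}
\Phi_n(\xi):=\sup_{E}\ \inf_{(A_J)}\ \max_{t\in E}\ \inf_{\text{routes to }t}\ \sum_{i=1}^m\left(\frac1n+\phi_{J_i,q_i}(n)\right).
\end{equation}
The supremum is over finite sets $E\subset I$, and one takes $E=I$ when $d<\infty$.

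\begin{theorem}\label{thm:main}
Let $n\ge1$ and let $\xi$ be any metric on $I$ with diameter at most $1$.
\begin{itemize}
\item If $\ell(I)\le\frac1n$, then $\Delta_n^*(\xi)\asymp\ell(I)$.
\item Otherwise, $\Delta_n^*(\xi)\asymp1\wedge\Phi_n(\xi)$.
\end{itemize}
\end{theorem}

The formula contains the following familiar cases.
\begin{itemize}
\item If only the means are known, then $\xi(i,j)=p(i)+p(j)$ for $i\ne j$. With $A_J=\{0,\dots,J\}$ and routes of one step, we obtain the bound $\frac1n+\sup_j\phi_{j,p(j)}(n)$ of \citet{BV}.
\item For the empirical distribution function, $I$ lies on a segment and $\ell(I)=\rho$. One step with $J=1$ gives $\frac1n+\sqrt{\rho/n}$, the order of the localized Dvoretzky--Kiefer--Wolfowitz inequality.
\item In general, $\Phi_n$ is a generic chaining functional with two changes. Length replaces cardinality, and each step pays a toll $1/n$, so that routes must choose which levels to skip.
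\end{itemize}

The bound is attained near the second moments of any given distribution.

\begin{corollary}\label{cor:near}
For every $\mu$ and $\theta\in(0,1)$, there is a distribution $\nu$ with $(1-\theta)\xi_\mu\le\xi_\nu\le\xi_\mu$ and $\Delta_n(\nu)\ge\frac\theta2\Delta_n^*(\xi_\mu)$.
\end{corollary}

Indeed, take $\nu=(1-\theta)\mu+\theta\nu'$ with $\nu'\in\Q(\xi_\mu)$ nearly extremal. Conditioning on the samples of $\nu'$ and applying Jensen's inequality gives $\Delta_n(\nu)\ge\theta\Delta_n(\nu')$. We do not characterize the worst case under exact equality $\xi_\nu=\xi_\mu$. That problem is discontinuous in the second moments, as we show in Subsection~\ref{ssec:disc}.

\subsection{Convergence and asymptotic rates}

We now extend the two functionals in Eq~\eqref{eq:CK} to arbitrary dependence. Let $T(\xi)$ be defined as in Eq~\eqref{eq:Phi}, with the sum replaced by
\[
\sum_{i=1}^m\left(1+\frac{\ln(J_i+1)}{\ln(2/q_i)}\right),
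\]
the fraction being zero when $q_i=0$. For finite $A\subset I$, Talagrand's functional for the metric $\sqrt\xi$ is
\[
\gamma_2(A):=\inf\ \max_{t\in A}\sum_{k\ge0}\sqrt{2^k\,\xi(t,N_k)},
\]
where the infimum is over subsets $N_k\subset A$ with $|N_0|=1$ and $|N_k|\le2^{2^k}$. Let $S_\eps(\xi)$ be the supremum of $\gamma_2(A)^2$ over finite $\eps$-separated sets $A$, and let $S(\xi):=S_0(\xi)$.

\begin{theorem}\label{thm:dich}
Exactly one of the following holds.
\begin{itemize}
\item $T(\xi)=\infty$. Then a single $\mu\in\Q(\xi)$ satisfies $\Delta_n(\mu)\ge c$ for all $n$, where $c>0$ is universal.
\item $T(\xi)<\infty$. Then $S(\xi)<\infty$,
\[
\Delta_n^*(\xi)\lesssim\sqrt{\frac{S(\xi)}n}+\frac{T(\xi)\ln(3n)}n\quad\text{for all }n,
\qquad\text{and}\qquad
\liminf_{n\to\infty}\sqrt n\,\Delta_n^*(\xi)\gtrsim\sqrt{S(\xi)}.
\]
\end{itemize}
\end{theorem}

Thus a metric $\xi$ that guarantees the Glivenko-Cantelli property also guarantees the rate $n^{-1/2}$. No intermediate rate occurs.

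\subsection{Non-asymptotic bounds for arbitrary estimators}

Let $\M_n(\xi):=\inf_{\tilde p}\sup_{\mu\in\Q(\xi)}\E\|\tilde p-p\|_\infty$, where the estimator $\tilde p$ uses $n$ samples and may depend on $\xi$.

\begin{theorem}\label{thm:minimax}
For every $\xi$ and $n\ge1$,
\[
\M_n(\xi)\asymp\Gamma_n(\xi):=\inf_{\eps>0}\left(\eps+\sqrt{\frac{S_\eps(\xi)}n}\right).
\]
In particular, $\M_n(\xi)\to0$ if and only if $(I,\xi)$ is totally bounded.
\end{theorem}

The rate is achieved by computing the empirical mean on a net and copying it to nearby coordinates. Estimators of this kind go back to \citet{BI}, and \citet{BM} obtained Gaussian chaining rates for estimators that know the $L_2$ metric. The new part of Theorem~\ref{thm:minimax} is the lower bound, which holds for every metric and every sample size.

\subsection{High probability bounds and more general data}

\begin{proposition}\label{prop:upper}
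For every $\mu\in\Q(\xi)$ and $\gamma\in(0,\frac12]$,
\[
\P\Big(\|\hat p_n-p\|_\infty>C\big(\Phi_n(\xi)+\phi_{1/\gamma,\rho}(n)\big)\Big)\le\gamma.
\]
Moreover, $\Delta_n(\mu)\lesssim\Phi_n(\xi)$.
\end{proposition}

Theorem~\ref{thm:main} also holds for distributions on $[0,1]^I$ with $X(0)=0$ and $\E|X(s)-X(t)|\le\xi(s,t)$. For $U$ uniform on $[0,1]$, the law of $(\one[U<X(t)])_t$ belongs to $\Q(\xi)$, and by Jensen's inequality its expected error is at least that of $X$. Hence Theorem~\ref{thm:main} is the best uniform law of large numbers that can be deduced from the $L_1$ metric of a class of $[0,1]$-valued functions.

\section{Expected maximum deviation given second moments}\label{sec:char}

This section presents the steps of the proof of Theorem~\ref{thm:main}. We give sketches here and the formal proofs in Appendix~\ref{app}.

\subsection{Preliminaries and general strategy}

We write $Z(t):=n(\hat p_n(t)-p(t))$ and
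\[
b(L,v):=\sqrt{Lv}+\frac{L}{\ln(2+L/v)},\qquad\text{so that}\qquad n\phi_{J,q}(n)=b(\ln(J+1),nq).
\]

\begin{lemma}\label{lem:b}
Let $L,v>0$.
\begin{enumerate}
\item[(i)] The function $b$ increases in each variable, $b(L,v)/L$ decreases in $L$, and $b(L,v)/v$ decreases in $v$. In particular, $b$ is subadditive in $L$, and multiplying either variable by $a\ge1$ multiplies $b$ by at most $a$.
\item[(ii)] $b(L,v)\le\sqrt{Lv}+2L$ and $b(\ln(2+1/v),v)\lesssim1+\sqrt v$.
\item[(iii)] With $b=b(L,v)$, one has $b\ln(1+2b/v)\ge L/2$ and $b\ln(1+b/v)\le4L$.
\item[(iv)] If $l_1,\dots,l_m\ge0$ are distinct integers, then $\sum_ib(l_i,v2^{-l_i})\lesssim m+\sqrt v$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:bin}
\begin{enumerate}
\item[(i)] If $Y_1,\dots,Y_n$ are independent, $|Y_a|\le1$ and $\sum_a\E Y_a^2\le v$, then $|\sum_a(Y_a-\E Y_a)|\le8b(L,v)$ with probability at least $1-2e^{-L}$.
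\item[(ii)] For $0<q\le\frac12$ and $0\le\delta\le\frac14$, the divergence between Bernoulli laws satisfies $\KL(q+\delta\,\|\,q)\le3\delta\ln(1+\delta/q)$.
\item[(iii)] If $m\ge2$, $0<q\le\frac12$, and $N_1,\dots,N_m$ are independent $\mathrm{Bin}(n,q)$ variables, then $\E\max_i(N_i-nq)\ge c\,(n\wedge b(\ln m,nq))-1$.
\end{enumerate}
\end{lemma}

The upper bound is a chaining argument. For the lower bound, we attach to each ball the largest deviation that can be created inside it. We show that this quantity must grow when a ball contains either many separated points or a long set. If it stays small, the absence of such sets yields a good admissible sequence. The idea of converting growth into partitions is that of Talagrand's majorizing measure theorem \citep{T87,T21}. The new ingredients are a growth condition for length, and a partition scheme that crosses an unbounded range of scales in one step.

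\subsection{Chaining along short paths}

A set of length $q$ behaves like a single increment of size $q$, whatever its cardinality.

\begin{lemma}\label{lem:curve}
Let $\mu\in\Q(\xi)$, let $P\subset I$ be finite with $\ell(P)\le q$, and let $L\ge1$. With probability at least $1-e^{-L}$, one has $\max_{s,t\in P}|Z(s)-Z(t)|\lesssim b(L,nq)$.
\end{lemma}

\paragraph{Sketch of proof of Proposition~\ref{prop:upper}.} We cut $A_J$ into about $J\rho/q$ pieces of length $q$. A step of a route with gap $q$ joins two such pieces, whose union has length $O(q)$. Lemma~\ref{lem:curve} and a union bound control all these unions at once. The extra entropy $\ln(\rho/q)$ is absorbed by the tolls, by Lemma~\ref{lem:b}(iv). \hfill$\square$

\subsection{Gluing local distributions}\label{ssec:glue}

Let $R_j:=100^{-j}\rho$ for $j\ge-1$. For $x\in I$, let $\Q_j(x)$ be the set of laws of random sets $X\subset I$ such that
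\[
\P(X(s)\ne X(t))\le\xi(s,t),\qquad X\subset B(x,R_j),\qquad p(t)\le R_{j+1}/2\qquad(s,t\in I).
\]
Here we do not require $X(0)=0$. Note that $p(t)\le\frac12$. We define
\[
f_j(x):=\sup_{\mu\in\Q_j(x)}\ -n\ln\E\inf_{t\in B(x,R_j)}\frac{1-\hat p_n(t)}{1-p(t)}.
\]
This is nonnegative and nonincreasing in $j$. The multiplicative form is chosen because we combine random sets by taking independent unions.

A \emph{configuration at scale $j\ge0$} consists of points $x_1,\dots,x_m$, $m\ge2$, and integers $k_i\ge j+1$, such that
\[
R_{k_i}<\xi(x_i,x_l)\le6R_j\qquad\text{for all }i\ne l.
\]
We put $r_i:=R_{k_i+1}$. A \emph{mask} for the configuration is a random set $M\subset B(x_1,10R_j)$ that is constant on each ball $B(x_i,5r_i)$ and satisfies
\[
\P(M(s)\ne M(t))\le\tfrac12\xi(s,t),\qquad\P(t\in M)\le R_j/4\qquad(s,t\in I).
\]

\begin{lemma}\label{lem:glue}
Let $M$ be a mask and let $Y_i$ have a law in $\Q_{k_i+1}(x_i)$, all independent. Then the law of $X:=M\cup\bigcup_iY_i$ belongs to $\Q_{j-1}(x_l)$ for every $l$, and
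\[
1-X(t)=(1-M(x_i))(1-Y_i(t))\qquad\text{for }t\in B(x_i,r_i).
\]
\end{lemma}

We use two kinds of masks. The first has independent values at the points $x_i$. Suppose that all $k_i=j+1$, and put $r=R_{j+2}$ and $h_i(t):=1\wedge[6-\xi(t,x_i)/r]_+$. For independent $B_i\sim\mathrm{Bernoulli}(q_i)$ with $q_i\le r/4$, and independent uniform variables $U_i$ on $[0,1)$, let
\begin{equation}\label{eq:mask}
M:=\{t:\ B_i=1\text{ and }U_i<h_i(t)\text{ for some }i\}.
\end{equation}
The functions $h_i$ are $\frac1r$-Lipschitz and have disjoint supports, so $M$ is a mask with $M(x_i)=B_i$.

The second kind shows that Eq~\eqref{eq:union} can be reversed. It is the moat packing for spanning trees \citep{GW}, read as a probability distribution.

\begin{lemma}\label{lem:moat}
Let $A=\{x_1,\dots,x_m\}$, $m\ge2$, and let $r_i\ge0$ satisfy $\xi(x_i,x_l)>40r_i$ for $l\ne i$. For every $0<\theta\le10^{-4}(1\wedge\ell(A))$, there is a random set $M$ with the following properties.
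\begin{enumerate}
\item[(i)] $\P(M(s)\ne M(t))\le\xi(s,t)/40$ for all $s,t$.
\item[(ii)] $M$ is constant on each $B(x_i,5r_i)$, it avoids $x_1$, and it lies within distance $\frac14\diam A$ of $A$.
\item[(iii)] $\P(M\ne\emptyset)=\P(M\cap A\ne\emptyset)=\theta$.
\end{enumerate}
\end{lemma}

The two masks give two growth conditions. From now on, $\eta:=10^{-5}$.

\begin{proposition}\label{prop:growth}
A configuration at scale $j$ satisfies
\[
\min_if_{j-1}(x_i)\ge\min_if_{k_i+1}(x_i)+H
\]
in each of the following cases.
\begin{enumerate}
\item[(a)] All $k_i=j+1$, and $H=c\,(n\wedge b(\ln m,nR_j))-1$.
\item[(b)] $nR_j\le\eta$, $\ell(\{x_1,\dots,x_m\})>\frac1n$, and $H=3\eta$.
\end{enumerate}
In particular, if $f_{-1}$ is finite, then $f_{j-1}(x_i)-f_{k_i+1}(x_i)\ge H$ for some $i$.
\end{proposition}

The next lemma relates $\Delta_n^*$ to
\[
F:=1+\sqrt{n\rho}+\sup_xf_{-1}(x).
\]

\begin{lemma}\label{lem:comp}
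One has $\Delta_n^*(\xi)\ge\M_n(\xi)\gtrsim\rho\wedge\sqrt{\rho/n}$ and $\Delta_n^*(\xi)\gtrsim\ell(I)\wedge\frac1n$. If $\ell(I)>\frac1n$ and $\Delta_n^*(\xi)$ is below a small universal constant, then $F\lesssim n\Delta_n^*(\xi)$.
\end{lemma}

\subsection{From growth to admissible sequences}

\begin{proposition}\label{prop:partition}
There is a universal $c_1>0$ such that $F\le c_1n$ implies $n\Phi_n(\xi)\lesssim F$.
\end{proposition}

\paragraph{Sketch of proof.} We partition $E$ recursively. Given a cell at a small scale, we follow each of its points $t$ down to the first scale at which $f_j(t)$ has dropped by $\eta$. By Proposition~\ref{prop:growth}(b), a single set of length $1/n$ approximates all points of the cell at their respective stopping scales. We then refine by one more scale. By Proposition~\ref{prop:growth}(a), the entropy of this refinement is paid for by the local drop of $f$. The drops telescope along nested cells, so both the number of steps and their entropy costs are $O(F)$. Listing the short sets by increasing entropy gives the admissible sequence. \hfill$\square$

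\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Eq~\eqref{eq:union}, $\Delta_n(\mu)\le2\P(X\neq\emptyset)\le2\ell(I)$. Together with Lemma~\ref{lem:comp}, this settles the case $\ell(I)\le1/n$. Otherwise, the upper bound is Proposition~\ref{prop:upper}. The lower bound is immediate if $\Delta_n^*$ exceeds a small universal constant. If it does not, Lemma~\ref{lem:comp} gives $F\lesssim n\Delta_n^*$ and $F\le c_1n$, and we apply Proposition~\ref{prop:partition}.
\end{proof}

\subsection{Discussion and comparison with earlier bounds}\label{ssec:disc}

Connecting each point of a $2^{-k}$-net to a $2^{1-k}$-net shows that $\ell(I)\lesssim\int_0^1\mathcal N(\eps)\,d\eps$. The condition of \citet{BCK} thus implies finite length, and routes of one step then give $T(\xi)<\infty$. Theorem~\ref{thm:dich} improves their rate $\sqrt{\ln n/n}$ to $n^{-1/2}$. Finite length is far from necessary, as the example $p(j)=1/\sqrt j$ shows. The use of spanning trees to bound a union from pairwise probabilities goes back to \citet{Hunter}.

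Our next example exhibits a regime that has no counterpart for product measures. Let $I$ be the grid $\{0,\frac1K,\dots,1\}^2$, where $K\ge16$ is a power of two, and let $\xi(s,t)=\frac12\|s-t\|_1$. Then
\begin{equation}\label{eq:grid}
\Delta_n^*(\xi)\asymp1\wedge\left(\frac1{\sqrt n}+\frac{\ln\ln K}n\right).
\end{equation}
For the upper bound, let $A_J$ be a dyadic subgrid of mesh $\asymp1/J$, and use the stops $J=2^{2^k}$ until the whole grid is reached. Lemma~\ref{lem:b}(iv) bounds the cost.

For the lower bound, suppose that $R_{2j+2}\ge1/K$. Every ball $B(x,R_j)$ contains an $R_{2j+2}$-separated square subgrid through $x$ with at least $R_j^2/(4R_{2j+2})^2$ points, hence of length greater than $1$. If also $nR_j\le\eta$, Proposition~\ref{prop:growth}(b) gives $\min_xf_{j-1}(x)\ge\min_xf_{2j+3}(x)+3\eta$. Iterating gives $F\ge c(\ln\ln K-\ln\ln(3n))-C$. Since also $F\ge\sqrt n$, Lemma~\ref{lem:comp} proves Eq~\eqref{eq:grid}.

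The same argument shows that $\Delta_n^*\asymp1$ for all $n$ when $I$ consists of all dyadic points of the square. There $S(\xi)<\infty$, so $\M_n\asymp n^{-1/2}$. The empirical mean can therefore be inconsistent on a class where the minimax rate is parametric.

This metric equals $\xi_\mu$ when $X(a,a')$ is $\one[U<a]$ or $\one[U<a']$ according to a fair coin. Any $\nu$ with exactly the same second moments satisfies $X(a,a')=X(a,0)+X(0,a')$ almost surely. Both axes have finite length, so $\Delta_n(\nu)\lesssim n^{-1/2}$. By Corollary~\ref{cor:near}, an arbitrarily small relative change of $\xi_\mu$ makes the worst-case error bounded away from zero. Exact second moments can thus impose algebraic identities that are invisible at any finite precision.

\section{Minimax rates for arbitrary estimators}\label{sec:minimax}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
\emph{Upper bound.} Since $S_\eps$ is nonincreasing in $\eps$, there is $\eps\le2\Gamma_n$ with $S_\eps\le n\eps^2$. An $\eps$-separated set with more than $2^{2^k}$ points has $\gamma_2^2\ge2^k\eps$. Hence a maximal $\eps$-separated set $A\ni0$ is finite, and $\ln|A|\lesssim S_\eps/\eps\le n\eps$. We use the generic chaining bound under Bernstein's inequality \citep[Section 4.5]{T21}. For a finite class of $[0,1]$-valued functions containing $0$, it gives
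\[
\E\max_{t\in A}|Z(t)|\lesssim\sqrt n\,\gamma_2(A)+\ln|A|,
\]
which is $O(n\eps)$ here. Estimating $p(t)$ by the empirical mean at the nearest point of $A$ adds a bias of at most $\eps$. This proves $\M_n\lesssim\Gamma_n$.

\emph{A local functional.} A \emph{confusable pair} in $\Q_j(x)$ is a pair $(\mu,\mu')$ of random elements of $\Q_j(x)$, taking finitely many values, together with a random sample. The sample must have law $\mu^{\otimes n}$ given $\mu$, and law $\mu'^{\otimes n}$ given $\mu'$. Let $p,p'$ be the means, and define
\[
g_j(x):=\sup_{\text{confusable pairs}}\ \E\sup_{t\in B(x,R_j)}\ln\frac{1-p'(t)}{1-p(t)}.
\]
This is nonnegative and nonincreasing in $j$. The logarithm is at most $2\|p-p'\|_\infty$, so $g_{-1}(x)$ is at most four times the minimax risk over $\Q_{-1}(x)$. To bound that risk, write
\begin{equation}\label{eq:decomp}
X(t)=X(0)+X(t)(1-X(0))-(1-X(t))X(0).
\end{equation}
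The last two processes have laws in $\Q(\xi)$. The mean of $X(0)$ is at most $\rho/2$, so its empirical mean has error at most $\rho\wedge\sqrt{\rho/n}$. By Lemma~\ref{lem:comp}, we get $\sup_xg_{-1}(x)\lesssim\M_n$.

\emph{Growth.} Consider a configuration at scale $j$ with $m\ge4$ and all $k_i=j+1$. Put $q=R_{j+2}/8$ and $\delta=\frac14(q\wedge\sqrt{q\ln m/n})$. Draw $\iota$ uniformly from $\{1,\dots,m\}$, and draw $n$ copies of the mask \eqref{eq:mask} with $q_i=q+\delta\one[i=\iota]$. Draw $\iota'$ from the posterior law of $\iota$ given all the variables $B_i,U_i$ of these copies.

By Lemma~\ref{lem:bin}(ii), the mutual information between $\iota$ and these variables is at most $3n\delta^2/q\le\frac14\ln m$. Fano's inequality gives $\P(\iota'\ne\iota)\ge\frac14$. We glue the masks with independent confusable pairs in the classes $\Q_{j+2}(x_i)$. By Lemma~\ref{lem:glue}, this gives a confusable pair in every $\Q_{j-1}(x_l)$. On the ball $B(x_\iota,R_{j+2})$, its log-ratio is at least $\delta\one[\iota'\ne\iota]$ plus the log-ratio of the inner pair. Therefore, for a universal $C_1$,
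\begin{equation}\label{eq:ggrowth}
R_j\wedge\sqrt{\frac{R_j\ln m}n}\le C_1\max_i\big(g_{j-1}(x_i)-g_{j+2}(x_i)\big).
\end{equation}

\emph{Partition.} Let $\eps=C_2\M_n$, with $C_2$ so large that $\eps>2C_1\sup_xg_{-1}(x)$ and $\eps\ge\rho\wedge\sqrt{\rho/n}$. It suffices to show that $\gamma_2(A)\lesssim\eps\sqrt n$ for every finite $\eps$-separated set $A$. We may assume $\eps<\rho$, and then $\sqrt\rho\le\eps\sqrt n$.

We split $A$ recursively into cells, a cell of depth $j$ having diameter at most $2R_j$. The root is $A$ and singletons are not split. Any other cell of depth $j$ has $R_j>\eps/2$. We first split it according to the integer
\[
a(t):=1+\big\lfloor\sqrt{n/R_j}\,(g_{j-1}(t)-g_{j+2}(t))\big\rfloor.
\]
In each part we take a maximal $R_{j+1}$-separated subset, of size $N$ say, and split by nearest point. If $N\ge4$, we apply Eq~\eqref{eq:ggrowth}. Its right-hand side is less than $\eps/2<R_j$, so $\ln N\lesssim a^2$. We give each resulting child the label $\lambda:=1+a+\ln N\lesssim a^2$. The sum of $e^{-\lambda}$ over the children of a cell is at most $\frac12$.

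Let $\lambda_1,\dots,\lambda_m$ be the labels on the branch leading to $\{t\}$, and let $\Lambda_j=\sum_{i\le j}\lambda_i$. Since $R_j$ decreases geometrically and the differences of $g$ telescope,
\[
\sum_{j<m}\sqrt{R_j\Lambda_{j+1}}\lesssim\sum_{j<m}\sqrt{R_j\lambda_{j+1}}\lesssim\sqrt\rho+\sqrt n\,g_{-1}(t)\lesssim\eps\sqrt n.
\]
Give the cell of depth $j$ on this branch the weight $e^{-\Lambda_j}$. The weights of all cells sum to at most $2$. Let $N_k$ contain one point from each cell of weight at least $2^{1-2^k}$, so that $|N_0|=1$ and $|N_k|\le2^{2^k}$. If $t\notin N_k$ and $j$ is the depth of the last such cell containing $t$, then $\xi(t,N_k)\le2R_j$ and $2^k\lesssim\Lambda_{j+1}$. Hence $\sum_k\sqrt{2^k\xi(t,N_k)}\lesssim\eps\sqrt n$, as required.

Finally, $\Gamma_n\to0$ exactly when every $S_\eps$ is finite. This holds exactly when, for each $\eps>0$, the $\eps$-separated sets have bounded size.
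\end{proof}

\section{On the convergence problem}\label{sec:conv}

We use the following operation on routes, here and in the appendix. The gaps of a route are nonincreasing, and we put $q_{m+1}=0$. Starting from a stop $J_a$ with $q_{a+1}>0$, jump to the first stop $J_e$, $e>a$, with $q_{e+1}\le q_{a+1}/2$, and repeat. We call this \emph{pruning}. Each gap of the pruned route is at most half the previous one. Since $q_{a+1}\le2q_e$, pruning at most doubles the cost of a route, both for $\Phi_n$ and for $T$.

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
\emph{The case $T(\xi)=\infty$.} Suppose that $W:=2n\Phi_n$ is finite for some $n$. The nearly optimal routes then have at most $W$ steps. With $L=\ln(J_i+1)$, each step satisfies
\[
L\le W\ln(2+L/q_i)\le W\big(\sqrt L+\ln(2/q_i)\big).
\]
This gives $L\le W^2+2W\ln(2/q_i)$, so $T(\xi)<\infty$, a contradiction. Thus $\Phi_n=\infty$ for all $n$. Also $\ell(I)=\infty$, since otherwise routes of one step have bounded cost. Theorem~\ref{thm:main} gives $\Delta_n^*(\xi)\gtrsim1$ for all $n$.

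The condition $T=\infty$ is unchanged when $\xi$ is multiplied by $2^{-k}$. So there are $\mu_k\in\Q(2^{-k}\xi)$, $k\ge2$, with $\Delta_k(\mu_k)\gtrsim1$. Let $X$ be the union of independent sets $X^{(k)}\sim\mu_k$. Its law $\mu$ belongs to $\Q(\xi)$. Let $p_k$ be the mean of $\mu_k$, and let $\bar p_k(t)\le\frac12$ be the probability that $t$ lies in one of the other sets. Then
\[
\E[X(t)\mid X^{(k)}]-p(t)=(1-\bar p_k(t))\,(X^{(k)}(t)-p_k(t)).
\]
Jensen's inequality gives $\Delta_k(\mu)\ge\frac12\Delta_k(\mu_k)\gtrsim1$ for all $k\geq 2$, and $\Delta_1(\mu)\ge\Delta_2(\mu)$.

\emph{The case $T=T(\xi)<\infty$.} For $L\ge\ln2$ and $0<q\le1$, one has $\ln(2/q)\le\ln(2+\frac L{nq})+\ln(3n)$. Hence
\begin{equation}\label{eq:poisson}
\frac L{\ln(2+\frac L{nq})}\lesssim\ln(3n)\,\frac L{\ln(2/q)}.
\end{equation}
Also $\sqrt{Lq}\le\frac L{\ln(2/q)}+q\ln\frac2q\le\frac L{\ln(2/q)}+1$. It follows that $\Phi_n\lesssim T/\sqrt n$. If $A$ is finite and $\eps_0$-separated with $\eps_0>0$, then $\Gamma_n\ge\eps_0\wedge(\gamma_2(A)/\sqrt n)$. By Theorem~\ref{thm:minimax} and Proposition~\ref{prop:upper},
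\[
\sqrt{S(\xi)}\lesssim\liminf_n\sqrt n\,\Delta_n^*(\xi)\lesssim T<\infty.
\]

It remains to prove the non-asymptotic bound. Write $S=S(\xi)\ge\rho$ and fix a finite set $E$. Let $(A_J)$ be nearly optimal for $T$, and let $(N_k)$ be nearly optimal for $\gamma_2(E)$, with $N_k=E$ for large $k$. The sets
\[
A'_J:=A_{\lfloor J/3\rfloor}\cup\bigcup\{N_k:\ 3\cdot2^{2^k}\le J\}
\]
form an admissible sequence. For $t\in E$, let $k^*$ be the first $k$ with $n\xi(t,N_k)\le2^k$.

The route to $t$ first uses the stops $3\cdot2^{2^k}$, $k\le k^*$. The first step costs $O(1+\sqrt{n\rho})$ after multiplication by $n$. For $k<k^*$ we have $v:=n\xi(t,N_k)>2^k$, so the next step costs $O(1+b(2^k,v))=O(\sqrt{2^kv})$. This phase therefore costs $O(1+\sqrt{nS})$.

We continue with the stops $3J_i$, where $J_i>2^{2^{k^*}}$ runs over the stops of a nearly optimal route for $T$, and we prune this second phase. Its cost for $T$ is $O(T)$. Its gaps $q'_i$ satisfy
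\[
\sum_inq'_i\le2n\xi(t,N_{k^*})\le2\sqrt{2^{k^*}n\xi(t,N_{k^*})}\lesssim\sqrt{nS}.
\]
Now $\sqrt{Lv}\le v+2L/\ln(2+L/v)$ for all $L,v>0$. By Eq~\eqref{eq:poisson}, the second phase costs $O(\sqrt{nS}+T\ln(3n))$. Since $T\ge1$, Proposition~\ref{prop:upper} completes the proof.
\end{proof}

\section{Conclusion and future work}\label{sec:concl}

We have determined, up to universal constants and for every sample size, what the disagreement probabilities of a binary process imply about uniform estimation of its mean. For the empirical mean, the answer is a chaining functional based on length. For the best estimator, it is a truncated Gaussian functional. The first yields a criterion for convergence and shows that the only possible rate of convergence is $n^{-1/2}$.

Two questions remain. One may bound separately the probabilities of $\{X(s)>X(t)\}$ and $\{X(s)<X(t)\}$. This would take order relations and brackets into account, and calls for a directed version of Theorem~\ref{thm:main}. Also, our extremal distributions depend on $n$. We do not know whether a single distribution is always extremal for all $n$, as the product measure is when only the means are given.

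\appendix

\section{Proofs of Section~\ref{sec:char}}\label{app}

We use two properties of length. It is monotone under inclusion, by the triangle inequality. A finite set $A$ can be split into at most $1+\ell(A)/q$ pieces of length at most $q$, by cutting a shortest path.

\subsection{Elementary estimates}

\begin{proof}[Proof of Lemma~\ref{lem:b}]
Put $x=L/v$. Then $b=v\beta(x)$ with $\beta(x)=\sqrt x+x/\ln(2+x)$. The function $\beta$ increases and $\beta(x)/x$ decreases, which gives (i).

The first claim of (ii) is clear. The second follows from $v\ln(2+1/v)\lesssim1+v$ and $\ln(2+\frac{\ln2}v)\gtrsim\ln(2+\frac1v)$.

For (iii), suppose first that $x\le1$. Then $b\ge\sqrt{Lv}$ and $\ln(1+2\sqrt x)\ge\sqrt x$. If $x\ge1$, then $b\ge L/\ln(2+x)$ and $\ln(1+2\sqrt x)\ge\frac12\ln(2+x)$. This proves the first inequality. For the second, $b\le2y$ where $y$ is the larger of the two terms of $b$. If $y=\sqrt{Lv}$, then $2y\ln(1+2y/v)\le4L$. If $y=L/\ln(2+x)$, then $1+2y/v\le1+3x\le(2+x)^2$, and the same bound follows.

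For (iv), the terms $\sqrt{lv2^{-l}}$ sum to $O(\sqrt v)$. The term $l/\ln(2+l2^l/v)$ is $O(1)$ when $2^{l/2}\ge v$. The remaining indices contribute $O(\ln^2(1+v))=O(\sqrt v)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bin}]
The centered variables are bounded by $2$. Bennett's inequality \citep[Theorem 2.9]{BLM}, together with $(1+y)\ln(1+y)-y\ge\frac y2\ln(1+y)$, bounds each tail at level $z$ by $\exp(-\frac z4\ln(1+2z/v))$. Taking $z=8b(L,v)$ and using Lemma~\ref{lem:b}(iii) gives (i).

For (ii), bound the divergence by its symmetrization, which equals $\delta\ln(1+\frac\delta q)+\delta\ln(1+\frac\delta{1-q-\delta})$. Then use $1+\frac\delta{1-q-\delta}\le1+4\delta\le(1+\frac\delta q)^2$.

For (iii), let $n\delta=\frac1{48}(n\wedge b(\ln m,nq))$. By (ii) and Lemma~\ref{lem:b}(iii), $n\KL(q+\delta\,\|\,q)\le\frac14\ln m$. A $\mathrm{Bin}(n,q+\delta)$ variable is at least $\lfloor n(q+\delta)\rfloor$ with probability at least $\frac12$ \citep{KB}. Let $\alpha$ be the probability of the same event for $\mathrm{Bin}(n,q)$. The data processing inequality gives $\frac12\ln\frac1\alpha-\ln2\le\frac14\ln m$, so $\alpha\ge\frac1{4m}$. The event thus occurs for one of $N_1,\dots,N_{m-1}$ with probability at least $1-e^{-1/8}\ge\frac19$. By Jensen's inequality in $N_m$,
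\[
\E\max_{i\le m}(N_i-nq)\ge\E\max_{i<m}[N_i-nq]_+\ge\tfrac19(n\delta-1).\qedhere
\]
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Lemma~\ref{lem:curve}]
Place the points of $P$ in $[0,q]$ according to their position on a shortest path. Let $v=nq$, and let $h\ge0$ be the least integer with $v2^{-h}\le L$. For $0\le a\le h$, split $[0,q]$ into $2^a$ dyadic intervals. Let $\pi_a(t)$ be the first point of $P$ in the interval containing $t$, and let $L_a=L+2a+2$.

For $1\le a\le h$, there are at most $2^a$ pairs $(\pi_{a-1}(t),\pi_a(t))$, each at distance at most $q2^{1-a}$. For each interval at level $h$, let $N$ be the number of samples that are not constant on the points of that interval. Then $\E N\le v2^{-h}$ by Eq~\eqref{eq:union}. By Lemma~\ref{lem:bin}(i) and a union bound, with probability at least $1-e^{-L}$, all pairs and all intervals satisfy
\[
|Z(\pi_a(t))-Z(\pi_{a-1}(t))|\le8b(L_a,v2^{1-a}),\qquad N\le v2^{-h}+8b(L_h,v2^{-h}).
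\]
Moreover $|Z(t)-Z(\pi_h(t))|\le N+v2^{-h}$, and $v2^{-h}\le v\wedge L\le\sqrt{Lv}$. This proves the lemma if $h=0$.

If $h\ge1$, then $v2^{1-a}>L$ for all $a\le h$. By Lemma~\ref{lem:b}(i) and (ii), $b(L_a,v2^{1-a})\lesssim a\sqrt{Lv2^{-a}}$. These terms sum to $O(\sqrt{Lv})$, and the one with $a=h$ also bounds $b(L_h,v2^{-h})$. Since $\pi_0$ is constant, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Assume $\Phi_n<\infty$. Some coordinate is at distance at least $\rho/3$ from $0$, and the first step of any route to it shows that
\begin{equation}\label{eq:trivial}
n\Phi_n\gtrsim1+\sqrt{n\rho}.
\end{equation}
Fix $u\ge1$ and a finite set $E$. Fix an admissible sequence for which every $t\in E$ has a route of cost at most $2\Phi_n$.

For $l,J\ge0$, split $A_J$ into at most $1+J2^l$ pieces of length at most $\rho2^{-l}$. Let $J<J'$, and consider a piece of $A_J$ and a piece of $A_{J'}$ at distance at most $2\rho2^{-l}$. Their union has length at most $6\rho2^{-l}$. For given $l$ and $J'$, there are at most $(J'+1)^34^l$ such unions. Apply Lemma~\ref{lem:curve} to each of them with $L=u+5\ln(J'+1)+3l$. The total failure probability is at most
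\[
e^{-u}\sum_{J'\ge1}(J'+1)^{-2}\sum_{l\ge0}(4e^{-3})^l\le e^{-u}.
\]

Now take $t\in E\setminus\{0\}$ and its route. Among the positive stops with $\ln(J+1)\le u$, delete all but the last. This adds at most $1+b(u,n\rho)$ to $n$ times the cost. Then prune the route as in Section~\ref{sec:conv}. Write $J_i,q_i$ for the new stops and gaps, and put $L_i=\ln(J_i+1)$. We have $L_i>u$ for $i\ge2$, so
\[
m+\sum_{i=1}^mb(u+L_i,nq_i)\lesssim n\Phi_n+b(u,n\rho).
\]
Define $l_i$ by $\rho2^{-l_i-1}<q_i\le\rho2^{-l_i}$. These integers are distinct, because the route is pruned.

Let $t_i$ be a point of $A_{J_i}$ nearest to $t$. Then $t_0=0$, $t_m=t$, and $\xi(t_{i-1},t_i)\le2q_i$. Hence $t_{i-1}$ and $t_i$ lie in one of the above unions at level $l_i$. Outside the failure event,
\[
|Z(t)|\lesssim\sum_ib(u+L_i,nq_i)+\sum_ib(l_i,n\rho2^{-l_i})\lesssim n\Phi_n+b(u,n\rho),
\]
by Lemma~\ref{lem:b}(i), (iv) and Eq~\eqref{eq:trivial}. Letting $E$ increase to $I$ and taking $u=\ln(1+1/\gamma)$ gives the first claim. Finally, $b(u,n\rho)\le u\,b(1,n\rho)\lesssim un\Phi_n$, and integrating the tail gives the second.
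\end{proof}

\subsection{Gluing and growth}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
The balls $B(x_i,5r_i)$ are disjoint and $Y_i\subset B(x_i,r_i)$. This gives the product formula. It also gives $\P(t\in X)\le R_j/4+\max_ir_i\le R_j/2$. Clearly $X\subset B(x_l,16R_j)\subset B(x_l,R_{j-1})$.

It remains to bound $\P(X(s)\ne X(t))$. If $s$ and $t$ lie in the same ball $B(x_i,5r_i)$, only $Y_i$ can separate them, and the bound $\xi(s,t)$ holds. Suppose they do not. If $s\in B(x_i,r_i)$ for some $i$, then $\xi(s,t)>4r_i$, so $\P(s\in Y_i)\le r_i\le\frac14\xi(s,t)$. Otherwise $s$ lies in no $Y_i$. The same applies to $t$. Adding the contribution $\frac12\xi(s,t)$ of the mask completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moat}]
For $w>0$, join two points of $A$ when their distance is at most $4w$. For each connected component $P$ that does not contain $x_1$, let $M_{w,P}:=\{t:\xi(t,P)\le w\}$. Equip the pairs $(w,P)$ with Lebesgue measure in $w$ and counting measure in $P$. All pairs have $w<\frac14\diam A$. By Kruskal's algorithm, the total mass is one quarter of the length of a minimum spanning tree of $A$. It is therefore at least $\ell(A)/8$.

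Discard the pairs $(w,\{x_i\})$ with $w<5r_i$. Since $\{x_i\}$ is a component for all $w\le10r_i$, at least half of the mass remains. With probability $\theta$, let $M=M_{w,P}$ for a pair drawn from the normalized remaining measure. Otherwise let $M=\emptyset$. Then (iii) holds.

Consider a remaining pair. If $x_i\in P$, then $w\ge5r_i$, so $B(x_i,5r_i)\subset M_{w,P}$. If $x_i\notin P$, then $\xi(x_i,P)>4w\vee40r_i\ge w+5r_i$, so this ball misses $M_{w,P}$. This proves (ii).

For (i), consider the pairs with $t\in M_{w,P}$ and $s\notin M_{w,P}$. There is at most one for each $w$. If $w>\xi(s,t)$, then $\xi(s,P)\le2w$, so $s$ is at distance more than $2w$ from the other components. Hence $\xi(t,A)\le w<\xi(s,A)$. The possible values of $w$ thus have measure at most $2\xi(s,t)$. By symmetry,
\[
\P(M(s)\ne M(t))\le4\xi(s,t)\cdot\frac{16\,\theta}{\ell(A)}\le\frac{\xi(s,t)}{40}.\qedhere
\]
\end{proof}

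\begin{proof}[Proof of Proposition~\ref{prop:growth}]
For a random set $Y$ and $n$ independent copies of it, write $W_Y(t)=(1-\hat p_n(t))/(1-p(t))$. For nonempty $U\subset\{1,\dots,n\}$, let $W_Y^U$ be the same ratio computed from the copies indexed by $U$. The function $W_Y$ is the average of $W_Y^{U'}$ over the sets $U'$ of size $|U|$. So for every ball $B$,
\begin{equation}\label{eq:sub}
\E\inf_BW_Y^U\le\E\inf_BW_Y.
\end{equation}

Let $X=M\cup\bigcup_iY_i$ be as in Lemma~\ref{lem:glue}. Condition on the $n$ copies of $M$. Choose $i$ minimizing $W_M(x_i)$, and let $U$ index the copies of $M$ that do not contain $x_i$. On $B(x_i,r_i)$ we have $W_X=W_M(x_i)\,W_{Y_i}^U$, and $W_X=0$ if $U$ is empty. The copies of $Y_i$ are independent of those of $M$. By Eq~\eqref{eq:sub}, for every $l$,
\[
\E\inf_{B(x_l,R_{j-1})}W_X\le\E\min_iW_M(x_i)\cdot\max_i\E\inf_{B(x_i,r_i)}W_{Y_i}.
\]
We take logarithms and optimize over the $Y_i$. This proves the claimed inequality with $H$ replaced by
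\[
H_M:=-n\ln\E\min_iW_M(x_i).
\]

In case (a), take the mask \eqref{eq:mask} with all $q_i=q:=R_{j+2}/4$. Then $H_M\ge\E\max_i(N_i-nq)$ for independent $\mathrm{Bin}(n,q)$ variables $N_i$. We conclude by Lemma~\ref{lem:bin}(iii) and Lemma~\ref{lem:b}(i).

In case (b), take $M$ from Lemma~\ref{lem:moat} with $\theta=10^{-4}/n$. It lies in $B(x_1,10R_j)$ and avoids $x_1$, so $\P(t\in M)\le10R_j/40$. Hence it is a mask. Let $\mathcal E$ be the event that one of its $n$ copies is nonempty. Then $\P(\mathcal E)\ge1-e^{-n\theta}\ge5\eta$, and
\[
\min_iW_M(x_i)\le\frac{1-\one_{\mathcal E}/n}{1-R_j}.
\]
Therefore $H_M\ge\P(\mathcal E)-2nR_j\ge3\eta$.

For the last assertion, take $i$ minimizing $f_{k_i+1}(x_i)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
Let $X(t)=B\,\one[U<\xi(0,t)/\rho]$, with $U$ uniform and $B\sim\mathrm{Bernoulli}(\theta)$ independent. For $\theta\le\rho$, the law of $X$ belongs to $\Q(\xi)$. The means for $\theta$ and $\theta'$ differ by at least $|\theta-\theta'|/2$ in infinite norm. Take $\theta=\rho/4$ and $\theta'=\theta+c(\rho\wedge\sqrt{\rho/n})$. By Lemma~\ref{lem:bin}(ii) and Pinsker's inequality, the two laws of the sample are within total variation $\frac12$ when $c$ is small. This gives the bound on $\M_n$.

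Next, apply Lemma~\ref{lem:moat} to a finite set $A\ni0$, with $x_1=0$, all $r_i=0$, and $\theta=10^{-4}(\ell(A)\wedge\frac1n)$. The law of $M$ belongs to $\Q(\xi)$. With probability $\gtrsim n\theta$, some sample is nonempty, and then $\|\hat p_n-p\|_\infty\ge\frac1n-\theta\ge\frac1{2n}$. Thus $\Delta_n^*\gtrsim\ell(I)\wedge\frac1n$.

If $\ell(I)>1/n$, these two bounds give $1+\sqrt{n\rho}\lesssim n\Delta_n^*$. By Eq~\eqref{eq:decomp}, every $\mu\in\Q_{-1}(x)$ satisfies $\Delta_n(\mu)\le2\Delta_n^*+\sqrt{\rho/n}\lesssim\Delta_n^*$. Since $p\le\frac12$, we have $1-\frac{1-\hat p_n(t)}{1-p(t)}\le2|\hat p_n(t)-p(t)|$. Hence $1-e^{-f_{-1}(x)/n}\lesssim\Delta_n^*$, and $f_{-1}(x)\lesssim n\Delta_n^*$ when $\Delta_n^*$ is small.
\end{proof}

\subsection{Construction of the admissible sequence}

The following lemma tells a route which levels to skip.

\begin{lemma}\label{lem:merge}
Let $\lambda_0,\dots,\lambda_m>0$ and $V_0\ge\dots\ge V_m>0$, and put $\Lambda_i=\sum_{l\le i}\lambda_l$. There is a partition of $\{0,\dots,m\}$ into intervals $[a,e]$ such that
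\[
\sum_{[a,e]}b(\Lambda_e,V_a)\le4\sum_{i=0}^mb(\lambda_i,V_i).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:b}(i), the ratios $\sigma_i:=b(\Lambda_i,V_i)/\Lambda_i$ are nonincreasing, and $\lambda_i\sigma_i\le b(\lambda_i,V_i)$. Group the indices according to $z_i:=\lfloor\log_2\sigma_i\rfloor$. The interval $[a,e]$ with value $z$ satisfies $b(\Lambda_e,V_a)\le\Lambda_e\sigma_a\le2^{z+1}\Lambda_e$. When we sum over the intervals, the coefficient of $\lambda_i$ is at most $\sum_{z\le z_i}2^{z+1}\le4\sigma_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:partition}]
Fix a finite set $E\subset I$. Write $v_j=nR_j$, $u_j=1+\sqrt{v_j}$, and $R_\infty=0$. We build a tree of \emph{cells}. A cell is a nonempty set $D\subset E$ with a scale $j\ge0$ such that $\diam D\le2R_j$. The root is $E$, with scale $0$.

\medskip\noindent\emph{Step 1: stopping scales.} Let $D$ be a cell of scale $j$ and let $t\in D$. If $v_j>\eta$, put $k(t)=j$. Otherwise put
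\[
k(t):=\min\{k\ge j:\ f_{j-1}(t)-f_{k+2}(t)>\eta\}\in\{j,j+1,\dots,\infty\}.
\]
We claim that there is a nonempty set $K(D)\subset D$ such that
\begin{equation}\label{eq:spine}
\ell(K(D))\le\frac1n\qquad\text{and}\qquad\xi(t,K(D))\le2R_{k(t)}\quad\text{for all }t\in D.
\end{equation}
If $k(t)=j$ for all $t$, any single point of $D$ will do. Otherwise $v_j\le\eta$. We examine the points with $k(t)>j$ in decreasing order of $k(t)$. We keep a point $t$ if it is at distance greater than $R_{k(t)}$ from all points kept before. The kept points form $K(D)$. The second property in Eq~\eqref{eq:spine} holds by construction if $k(t)>j$, and by the diameter bound if $k(t)=j$.

Suppose that at least two points $x_i$ are kept. Put $k_i=k(x_i)$ if this is finite, and let $k_i$ be a large integer otherwise. Since the points were examined by increasing radius, we obtain a configuration at scale $j$. By the definition of $k(x_i)$, we have $f_{j-1}(x_i)-f_{k_i+1}(x_i)\le\eta$ for every $i$. Proposition~\ref{prop:growth}(b) now forces $\ell(K(D))\le1/n$.

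\medskip\noindent\emph{Step 2: the children of a cell.} Points with $k(t)=\infty$ belong to $K(D)$ and need no further treatment. For each finite $k\ge j$, we split $\{t\in D:k(t)=k\}$ three times.
\begin{enumerate}
\item Cut $K(D)$ into at most $1+1/v_k$ pieces of length at most $R_k$, and assign each $t$ to a nearest piece. The resulting sets have diameter at most $5R_k$.
\item Split according to the integer $a(t):=1+\lfloor(f_{k-1}(t)-f_{k+2}(t))/u_k\rfloor$.
\item In each resulting set, take a maximal $R_{k+1}$-separated subset, of size $N$ say, and split by nearest point.
\end{enumerate}
The final sets have diameter at most $2R_{k+1}$. They are the children of $D$, with scale $k+1$. A child $D'$ receives the label
\[
\lambda(D'):=(k-j+1)+a+\ln(1+1/v_k)+\ln N\ \ge2.
\]
Summing over the three splittings and over $k$ gives $\sum_{D'}e^{-\lambda(D')}\le(\sum_{i\ge1}e^{-i})^2\le\frac12$.

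We claim that
\begin{equation}\label{eq:label}
b(\lambda(D'),v_k)\lesssim au_k\le u_k+f_{k-1}(t)-f_{k+2}(t)\qquad\text{for all }t\in D'.
\end{equation}
By subadditivity, we may treat the terms of the label separately. If $N\ge2$, the separated subset is a configuration at scale $k$ with all $k_i=k+1$. Proposition~\ref{prop:growth}(a) gives $c\,(n\wedge b(\ln N,v_k))\le F\wedge(1+au_k)$. We choose $c_1<c$. Since $F\le c_1n$, it follows that $b(\ln N,v_k)\lesssim au_k$. Next, $b(a,v_k)\le a\,b(1,v_k)\le2au_k$. Finally, $k>j$ implies $v_k\le100^{j-k}$, so $(k-j+1)+\ln(1+1/v_k)\lesssim\ln(2+1/v_k)$. These two terms contribute $O(u_k)$ by Lemma~\ref{lem:b}(ii). This proves Eq~\eqref{eq:label}.

\medskip\noindent\emph{Step 3: telescoping.} Let $E=D_0\supset D_1\supset\dots\supset D_m\ni t$ be successive cells, with scales $0=j_0<j_1<\dots<j_m$. The stopping scale of $t$ in $D_i$ is $j_{i+1}-1$ for $i<m$. The number of indices $i$ with $v_{j_i}>\eta$ is at most $\sum_j\sqrt{v_j/\eta}\lesssim\sqrt{n\rho}$. Every other $i<m$ satisfies
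\[
f_{j_i-1}(t)-f_{j_{i+1}+1}(t)>\eta.
\]
Each unit interval is covered by at most three of the intervals $[j_i-1,j_{i+1}+1]$. So these differences sum to at most $3f_{-1}(t)$, and $m\lesssim F$. In particular, the tree is finite, and we may continue until $t\in K(D_m)$.

Put $\lambda_i=\lambda(D_i)$ and $V_i=v_{j_i-1}$ for $1\le i\le m$. We sum Eq~\eqref{eq:label} over the distinct values $k=j_i-1$ and obtain
\begin{equation}\label{eq:sum}
\sum_{i=1}^mb(\lambda_i,V_i)\lesssim m+\sqrt{n\rho}+f_{-1}(t)\lesssim F.
\end{equation}

\medskip\noindent\emph{Step 4: the admissible sequence.} Give the root the weight $\omega=1$, and give a child $D'$ of $D$ the weight $\omega(D')=\omega(D)e^{-\lambda(D')}$. The weights of all cells sum to at most $2$. With $\kappa:=2(1+\frac1{n\rho})$, let $A_0=\{0\}$ and
\[
A_J:=\{0\}\cup\bigcup\{K(D):\ \omega(D)\ge\kappa/J\},\qquad J\ge1.
\]
At most $2J/\kappa$ cells occur in this union. Visiting them in turn gives $\ell(A_J)\le\frac{2J}\kappa(\rho+\frac1n)=J\rho$. The sequence is therefore admissible.

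\medskip\noindent\emph{Step 5: the routes.} Return to the cells of Step 3. Put $\lambda_0=\ln(3\kappa)$ and $V_0=n\rho$. By Lemma~\ref{lem:b}(i) and (ii), $b(\lambda_0,V_0)\lesssim F$. Let $\Lambda_i=\sum_{l\le i}\lambda_l$, let $G_{-1}=0$, and let $G_i=\lceil\kappa/\omega(D_i)\rceil$ for $0\le i\le m$. These integers are strictly increasing, and $K(D_i)\subset A_{G_i}$. By the definitions and Eq~\eqref{eq:spine},
\[
\ln(G_i+1)\le\Lambda_i,\qquad n\,\xi(t,A_{G_{i-1}})\le2V_i\quad(0\le i\le m),\qquad t\in A_{G_m}.
\]
Take the intervals $[a,e]$ given by Lemma~\ref{lem:merge}, and consider the route whose steps go from $G_{a-1}$ to $G_e$. By Eq~\eqref{eq:sum}, $n$ times its cost is at most
\[
\sum_{[a,e]}\big(1+b(\Lambda_e,2V_a)\big)\le m+1+8\sum_{i=0}^mb(\lambda_i,V_i)\lesssim F.
\]
This holds for every $t\in E$ and every finite $E$, so $n\Phi_n(\xi)\lesssim F$.
\end{proof}

\end{document}
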